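# A classical signal approach to calculating time dependent spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time dependent spectrum of a driven open quantum system can be read from analyzer atoms, but the dynamics must then be solved again for every frequency. We show how to avoid this scan. A master equation with additive noise generates a classical signal that has exactly the correlation function of the emitted light, and one such signal serves all frequencies, times and filters. We prove that $O(\varepsilon^{-2}\log N_S)$ runs give $N_S$ values of the physical spectrum, each to relative accuracy $\varepsilon$, down to a floor that enters the cost only logarithmically. The work grows nearly as the sum of the numbers of time steps and spectral values, instead of as the product of time steps and frequencies. Versions for low rank states, multiphoton spectra and Monte Carlo wave functions are also derived.

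## I. INTRODUCTION

Light from a pulsed source has no stationary spectrum. An experiment records the intensity behind a filter, as a function of time and of the filter setting. This is the physical spectrum of Eberly and Wódkiewicz [1]. Its definition contains a two-time correlation function, and tabulating that function with the quantum regression theorem (QRT) takes a number of propagation steps that is quadratic in the duration.

Havukainen and Stenholm [2] avoided two-time averages by sending a small part of the light to two-level analyzer atoms. They found numerically that the excitation of these atoms reproduces the physical spectrum. Del Valle *et al.* [3] proved such an equivalence for weakly coupled sensors and extended it to $M$-photon spectra. The cascaded and sensor formulations were related in Ref. [4], and the weak coupling limit was taken analytically in Ref. [5]. Yu *et al.* [6] have recently treated general time dependent Hamiltonians in this way, at a cost $O(NF)$ for $N$ time steps and $F$ frequencies. A spectrum resolved over the whole bandwidth has $F$ of order $N$, so this cost is still quadratic.

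The usual wave function methods also repeat the propagation, either for each frequency [7] or for each initial time of the correlation function [8,9]. A simulated heterodyne current [10] does contain all frequencies, but its vacuum noise hides the weak parts of the spectrum.

In this paper we replace the $F$ analyzers by a few runs of a single equation. Our main result concerns any finite Markovian source with piecewise analytic driving. With high probability, every requested value $S$ of the physical spectrum is obtained with an error at most $\varepsilon S+\delta$. The number of runs is of order $\varepsilon^{-2}$ times the logarithm of the number of values. It does not depend on the duration, the size of the source or the strength of the line. Up to logarithmic factors, a run costs as much as one solution of the master equation.

Several ingredients are known. The noise strength is fixed by the generalized Einstein relation of Lax [11], whose positivity is that of Lindblad's dissipation function [12]. Classical Langevin equations based on this relation are commonly used as approximations for ensembles of many atoms [13]. Sampling a Gaussian process in linear time through a state space model is familiar in statistics [14]. The contribution here is the use of these ideas as an exact generator of the correlation function of an arbitrary source, together with the resulting bounds on error and cost.

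Sec. II defines the problem and derives the signal. Sec. III.A gives the algorithm and proves the main result. Sec. III.B treats low rank states and multiphoton spectra, and Sec. III.C treats single wave functions. The methods are compared in Sec. III.D, and Sec. IV concludes. All results are analytical, and costs count exact arithmetic operations and random numbers.

## II. THE TIME-DEPENDENT SPECTRUM AND ITS SIGNAL

### A. The source

The source has $d$ levels and obeys, for $0\le t\le T$,

$$
\dot\rho=\mathcal L(t)\rho=-i[H(t),\rho]+\sum_{k=1}^J\Big(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big). \tag{1}
$$

We put $\gamma=\|\sum_kL_k^\dagger L_k\|$. The propagator is $\Lambda(t,s)$, and its adjoint is defined by $\mathrm{Tr}[O\,\Lambda X]=\mathrm{Tr}[(\Lambda^*O)X]$. The map $\Lambda$ does not increase the trace norm $\|\cdot\|_1$ of any matrix, and $\Lambda^*$ does not increase the operator norm $\|\cdot\|$.

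The detected field is proportional to an operator $c$, normalized so that $\|c\|\le1$. For $t\ge s$ the QRT gives

$$
\langle c^\dagger(t)c(s)\rangle=\mathrm{Tr}\big[c^\dagger\Lambda(t,s)(c\rho(s))\big]. \tag{2}
$$

The opposite time order follows by complex conjugation.

### B. The filter and the physical spectrum

A setting of the spectrometer is a function $f$ with $\int_0^T|f|\,dt\le1$. The corresponding spectral value is

$$
S(f)=\int_0^T\!\!\int_0^T dt_1dt_2\,\overline{f(t_1)}f(t_2)\,\langle c^\dagger(t_1)c(t_2)\rangle\le1. \tag{3}
$$

A Fabry–Perot filter of width $\Gamma$ and frequency $\omega$, read at time $\tau$, has

$$
f(t)=\Gamma e^{-\lambda(\tau-t)}\Theta(\tau-t),\qquad\lambda=\Gamma+i\omega. \tag{4}
$$

With this choice Eq. (3) is the physical spectrum in the normalization of Ref. [2].

To state a cost we need a time scale. Divide $[0,T]$ into $N$ cells of length $h=1/(4\Omega)$. We assume that, on each cell, $H$ and $f$ agree with functions that are analytic up to a distance $1/\Omega$ from the cell and there satisfy

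$$
2\|H(z)\|+2\gamma\le\Omega,\qquad|f(z)|\le\Omega. \tag{5}
$$

Jumps between cells are allowed, and the Taylor coefficients are taken as given. Gaussian pulses, switched pulses and the model of Ref. [2] are all covered. The filter (4) is covered when $|\lambda|\le\Omega/2$ and $\tau$ is a cell boundary.

Condition (5) implies that $\mathcal L(z)$ has norm at most $\Omega$ with respect to the trace norm, and that $\gamma T\le N/8$. We denote by $W\ge(J+1)d^2$ a bound on the cost of applying $\mathcal L$, or one of its Taylor coefficients, to a matrix.

### C. The spectrum as a sum of squares

For a given filter introduce

$$
O(s)=\int_s^Tdt\,f(t)\,\Lambda^*(t,s)c. \tag{6}
$$

Then $\dot O=-\mathcal L^*O-fc$, $O(T)=0$ and $\|O(s)\|\le1$. Splitting Eq. (3) into its two time orders and using Eq. (2) gives

$$
S(f)=2\,\mathrm{Re}\int_0^Tds\,f(s)\,\mathrm{Tr}[\rho(s)O^\dagger(s)c]. \tag{7}
$$

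Direct expansion of $\mathcal L^*$ gives the Einstein relation

$$
\mathcal L^*(O^\dagger O)-(\mathcal L^*O^\dagger)O-O^\dagger\mathcal L^*O=\mathcal D(O,O),
$$

where

$$
\mathcal D(O',O)=\sum_k[L_k,O']^\dagger[L_k,O]. \tag{8}
$$

It follows that

$$
\frac d{ds}\mathrm{Tr}[\rho O^\dagger O]=q(s)-2\,\mathrm{Re}\big(f\,\mathrm{Tr}[\rho O^\dagger c]\big),\qquad q=\mathrm{Tr}[\rho\,\mathcal D(O,O)].
$$

We integrate from $0$ to $T$ and use Eq. (7):

$$
S(f)=\mathrm{Tr}[\rho(0)O^\dagger(0)O(0)]+\int_0^Tq(s)\,ds. \tag{9}
$$

Both terms are sums of squares. This is what makes a relative error bound possible, since a small spectral value now arises without cancellation between terms.

As a check, take a two-level atom with $c=\sigma_-$, frequency $\omega_0$, decay rate $\gamma_\downarrow$ and incoherent pump rate $\gamma_\uparrow$. Then $O(s)=\varphi(s)\sigma_-$ with a scalar $\varphi$, and only the pump contributes to $\mathcal D$. Equation (9) becomes $S=\rho_{ee}(0)|\varphi(0)|^2+\gamma_\uparrow\int|\varphi|^2ds$. This is the spectrum of the expected correlation function $\rho_{ee}(s)e^{[i\omega_0-(\gamma_\downarrow+\gamma_\uparrow)/2](t-s)}$.

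### D. A master equation with noise

We call an array *standard* if its entries are independent circular complex Gaussians of unit variance. Let $\Xi$ be a standard $d\times d$ matrix, and let $d\Xi_k$ be independent matrices of complex Wiener increments. Consider

$$
dX=\mathcal L(t)X\,dt+\sum_k\big[\sqrt{\rho(t)}\,d\Xi_k,\;L_k\big],\qquad X(0)=\sqrt{\rho(0)}\,\Xi. \tag{10}
$$

The signal is the one-time quantity $a(t)=\mathrm{Tr}[cX(t)]$. The noise is additive, and $\mathrm{Tr}(O[Y,L])=\mathrm{Tr}([L,O]Y)$. The filtered amplitude $A(f)=\int fa\,dt$ is therefore

$$
A(f)=\mathrm{Tr}\big[O(0)\sqrt{\rho(0)}\,\Xi\big]+\sum_k\int_0^T\mathrm{Tr}\big([L_k,O(s)]\sqrt{\rho(s)}\,d\Xi_k\big).
$$

The terms are independent, and $\mathbb E|\mathrm{Tr}(B\sqrt\rho\,\Xi)|^2=\mathrm{Tr}[\rho B^\dagger B]$ for any $B$. Comparison with Eq. (9) shows that $\mathbb E|A(f)|^2=S(f)$ for every $f$. Equivalently,

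$$
\mathbb E\big[\,\overline{a(t_1)}\,a(t_2)\big]=\langle c^\dagger(t_1)c(t_2)\rangle. \tag{11}
$$

Thus $a(t)$ is a classical Gaussian signal with exactly the first order coherence of the source. The ratio $|A(f)|^2/S(f)$ is exponentially distributed with mean one, however weak the line is. The filter does not appear in Eq. (10), and the operator $O$ never has to be computed.

## III. CALCULATION OF THE TIME DEPENDENT SPECTRUM

### A. The general algorithm

#### 1. The procedure and the result

A direct discretization of Eq. (10) would converge slowly, and every run would need products of dense matrices. We avoid both problems by concentrating the noise at quadrature nodes and giving it rank one.

Fix $0<\varepsilon,\delta,\beta<1$ and a list of $N_S$ filters. Let $p$ be the least positive integer with

$$
70N^2d\,(p+1)4^{-p}\le\delta/2, \tag{12}
$$

so that $p=O(\log(2Nd/\delta))$. Put $\kappa=2(p+1)N4^{-p}$, which is at most $1/70$.

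Place $p$ Gauss–Legendre nodes $s_j$, with weights $w_j>0$, in each cell, and set $s_0=0$. The nodes and the cell boundaries cut $[0,T]$ into $(p+1)N$ pieces. On each piece we integrate Eq. (1) by its Taylor polynomial of degree $p$ about the left end. The steps are as follows.

1. Integrate $\rho$ once. At each $s_j$, add $2\kappa$ times the identity to a copy of the computed matrix. Call the sum $\tilde\rho_j$ and find its Cholesky factorization $\tilde\rho_j=B_jB_j^\dagger$.

2. For one run, draw independent standard vectors $\xi_j,\zeta_0,\zeta_{jk}\in\mathbb C^d$. Integrate Eq. (1) from $X(0)=B_0\xi_0\zeta_0^\dagger$. At each node $s_j$ with $j\ge1$, add to $X$ the matrix
$$
\sqrt{w_j}\sum_k\big[B_j\xi_j\zeta_{jk}^\dagger,\;L_k\big].
$$

3. For each cell $[t_n,t_n+h]$ and each $0\le l\le p$, record the moment
$$
a_{nl}=\int_{t_n}^{t_n+h}\Big(\frac{t-t_n}h\Big)^l\,\mathrm{Tr}[cX(t)]\,dt.
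$$
For each filter form $\tilde A(f)=\sum_{n,l}f_{nl}a_{nl}$, where $f_{nl}=h^lf^{(l)}(t_n^+)/l!$.

4. Let $b$ be the least odd integer not below $8\ln(N_S/\beta)$. Make $b$ groups of $\lceil12/\varepsilon^2\rceil$ independent runs. Average $|\tilde A(f)|^2$ in each group, and let $\hat S(f)$ be the median of these averages.

**Result 1.** *With probability at least $1-\beta$, all $N_S$ estimates satisfy*

$$
|\hat S(f)-S(f)|\le\varepsilon S(f)+\delta. \tag{13}
$$

*The number of runs is $m=O(\varepsilon^{-2}\log(2N_S/\beta))$. For the filters (4) with one width, equally spaced frequencies and any set of readout times on cell boundaries, the total cost is*

$$
O\Big(Npd^3+m\big[Np^3W+p(N+N_S)\log(N+N_S)\big]\Big). \tag{14}
$$

The next three subsections prove this.

#### 2. The systematic error

Consider the disc of radius $1/\Omega=4h$ about the left end of a piece. By Gronwall's inequality, the propagator from that point has norm at most $e$ throughout the disc. Cauchy's estimate then bounds the Taylor error on the piece by $e\sum_{l>p}4^{-l}\le4^{-p}$.

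Exact propagators are contractions. The computed propagator $\tilde\Lambda$, from any node to any later time, therefore satisfies

$$
\|\tilde\Lambda-\Lambda\|\le(1+4^{-p})^{(p+1)N}-1\le\kappa. \tag{15}
$$

The computed density matrices are Hermitian. Hence each $\tilde\rho_j$ is positive definite, and $\|\tilde\rho_j-\rho(s_j)\|_1\le(2d+1)\kappa\le3d\kappa$.

Let $\tilde f$ be the cellwise Taylor polynomial of $f$ used in step 3. Cauchy's estimate gives $\int|\tilde f-f|\,dt\le\Omega T4^{-p}/3\le\kappa$. Define $\tilde O_j$ by Eq. (6) at $s=s_j$, with $\tilde f$ and $\tilde\Lambda$ in place of $f$ and $\Lambda$. Then

$$
\|\tilde O_j-O(s_j)\|\le\kappa+\kappa(1+\kappa)\le3\kappa,\qquad\|\tilde O_j\|\le2.
$$

The algorithm is linear in the added matrices, so its output is exactly

$$
\tilde A=\zeta_0^\dagger\tilde O_0B_0\xi_0+\sum_{j\ge1}\sum_k\sqrt{w_j}\,\zeta_{jk}^\dagger[L_k,\tilde O_j]B_j\xi_j. \tag{16}
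$$

Its mean square is

$$
\tilde S=\mathrm{Tr}[\tilde\rho_0\tilde O_0^\dagger\tilde O_0]+\sum_{j\ge1}w_j\,\mathrm{Tr}[\tilde\rho_j\mathcal D(\tilde O_j,\tilde O_j)]. \tag{17}
$$

The commutators $[L_k,O]$, stacked in a column, form an operator of norm at most $2\sqrt\gamma\|O\|$. Thus

$$
\|\mathcal D(O',O)\|\le4\gamma\|O'\|\,\|O\|. \tag{18}
$$

Now replace $\tilde\rho_j$ and $\tilde O_j$ in Eq. (17) by their exact values. The first term changes by at most $12d\kappa+9\kappa\le21d\kappa$. Each trace in the sum changes by at most $4\gamma$ times this amount. Since $\sum_jw_j=T$, the total change is at most

$$
21d\kappa(1+4\gamma T)\le64N^2d\,(p+1)4^{-p}. \tag{19}
$$

What remains is Eq. (9) with its integral replaced by Gauss quadrature. In the disc of radius $4h$ about the midpoint of a cell, Gronwall's inequality and Eq. (5) give $\|\rho(z)\|_1\le e$ and $\|O(z)\|\le2e-1$. The analytic continuation of $q$ is $\mathrm{Tr}[\rho(z)\mathcal D(O(\bar z),O(z))]$. By Eq. (18) its modulus is below $215\gamma$.

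On the cell, $q$ therefore differs from its Taylor polynomial of degree $2p-1$ by at most $215\gamma\sum_{l\ge2p}8^{-l}\le246\gamma\,64^{-p}$. The quadrature is exact for this polynomial and has positive weights. Its total error is thus at most $492\gamma T\,64^{-p}\le62N\,64^{-p}$. Together with Eqs. (19) and (12), this yields

$$
|\tilde S-S|\le\delta/2. \tag{20}
$$

#### 3. The statistical error

Condition on all the $\xi_j$, collected into one standard vector $\xi$. By Eq. (16), $\tilde A$ is then a circular Gaussian. Its variance is $\xi^\dagger G\xi$, where $G\ge0$ is a fixed matrix with $\mathrm{Tr}\,G=\tilde S$. Consequently

$$
\mathbb E|\tilde A|^4=2\,\mathbb E(\xi^\dagger G\xi)^2=2\big[(\mathrm{Tr}\,G)^2+\mathrm{Tr}\,G^2\big]\le4\tilde S^2. \tag{21}
$$

The variance of $|\tilde A|^2$ is at most $3\tilde S^2$, whatever the source, the filter and the duration.

By Chebyshev's inequality, a group average misses $\tilde S$ by more than $\varepsilon\tilde S$ with probability at most $1/4$. By Hoeffding's inequality, the median does so with probability at most $e^{-b/8}\le\beta/N_S$. A union bound over the filters and Eq. (20) give Eq. (13).

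#### 4. The cost

The Taylor coefficients on one piece follow from $(l+1)X_{l+1}=\sum_{i\le l}\mathcal L_iX_{l-i}$, which takes $O(p^2W)$ operations. The noise at one node involves only matrix–vector products and outer products, and takes $O(W)$. One run, including the moments, therefore costs $O(Np^3W)$. The $pN+1$ factorizations cost $O(Npd^3)$ and are shared by all runs.

For the filter (4),

$$
\tilde A=\Gamma\sum_{l=0}^p\frac{(\lambda h)^l}{l!}\sum_{t_n<\tau}e^{-\lambda(\tau-t_n)}a_{nl}.
$$

At equally spaced frequencies, the inner sum is a chirp-$z$ transform and is evaluated with fast Fourier transforms [15]. The amplitude at the next readout time $\tau'$ equals $e^{-\lambda(\tau'-\tau)}\tilde A$ plus the contribution of the cells in between. Each cell thus enters one transform for each $l$. This gives the last term of Eq. (14) and completes the proof.

### B. Large systems and photon correlations

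A large source is often propagated as $\rho=\Psi\Psi^\dagger$, where $\Psi$ has few columns [16,17]. We now construct the signal directly in this form. In this subsection time is discrete, as in the QRT calculation of Ref. [2], and the results refer to the spectrum on the given grid.

#### 1. The signal for a sequence of Kraus maps

Let step $n$ have Kraus operators $K_{nk}$, $k=0,\dots,J$. For a record $x=(x_1,\dots,x_N)$ write $K_n$ for $K_{nx_n}$, and use the same abbreviation for other matrices. Given an initial factor $\Psi_0$ and a final matrix $R_N$, define

$$
v_x(n)=R_NK_N\cdots K_{n+1}\,c\,K_n\cdots K_1\Psi_0,\qquad C_{n'n}=\sum_x\mathrm{Tr}\big[v_x^\dagger(n')v_x(n)\big]. \tag{22}
$$

If the steps preserve the trace and $R_N=1$, then $C_{n'n}$ is the QRT value of $\langle c^\dagger(t_{n'})c(t_n)\rangle$. The grid spectrum is $S=\sum\bar f_{n'}f_nC_{n'n}$, with $\sum_n|f_n|\le1$. The more general form (22) is needed for photon correlations.

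The first two steps below produce the usual canonical form of a matrix product state [18]. The third generates the signal.

1. Going backwards, use a QR factorization to write $R_nK_{nk}=U_{nk}R_{n-1}$ with $\sum_kU_{nk}^\dagger U_{nk}=1$. In the trace preserving case with $R_N=1$, simply take $R_n=1$ and $U_{nk}=K_{nk}$.

2. Going forwards, form $Z_n=[K_{n0}\Psi_{n-1},\dots,K_{nJ}\Psi_{n-1}]$. Collect its right singular vectors with nonzero singular values as the columns of a matrix with row blocks $Q_{nk}$. Then $\sum_kQ_{nk}^\dagger Q_{nk}=1$. Set $\Psi_n=\sum_kK_{nk}\Psi_{n-1}Q_{nk}$. To truncate, keep only the $r$ leading singular vectors.

3. Start from a standard matrix $\chi_0$ of the same size as $R_0\Psi_0$. At each step draw fresh standard matrices $\Xi_k$ and compute
$$
Y_k=\Xi_k+U_{nk}\Big(\chi_{n-1}-\sum_lU_{nl}^\dagger\Xi_l\Big),\qquad\chi_n=\sum_kY_kQ_{nk}.
$$
The signal is $a_n=\mathrm{Tr}[\chi_n^\dagger E_n]$, where $E_n=R_nc\Psi_n$.

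**Result 2.** *The signal is a circular Gaussian process. Without truncation, $\mathbb E[\bar a_{n'}a_n]=C_{n'n}$. In the trace preserving case with $R_N=1$ and truncation to rank $r$, let $\tilde S=\mathbb E|\sum_nf_na_n|^2$. Then, for every filter,*

$$
\big|\sqrt{\tilde S}-\sqrt S\big|\le\sqrt\eta,\qquad\eta=1-\mathrm{Tr}[\Psi_N\Psi_N^\dagger]\le\sum_n\theta_r(\rho_n). \tag{23}
$$

*Here $\theta_r(\rho_n)$ is the sum of the eigenvalues of the untruncated $\rho_n$ beyond the $r$ largest. In both cases, the average of $m\ge4\varepsilon^{-2}\ln(2N_S/\beta)$ runs gives $N_S$ mean squares to relative accuracy $\varepsilon$, with probability at least $1-\beta$.*

To derive this, stack the $U_{nk}$ into an isometry $U$. The stacked $Y_k$ equal $U\chi_{n-1}+(1-UU^\dagger)\Xi$, which is standard if $\chi_{n-1}$ is. Multiplication by orthonormal columns preserves this property. By induction, every $\chi_n$ is standard.

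Moreover, $\chi_n$ equals $\sum_kU_{nk}\chi_{n-1}Q_{nk}$ plus centered noise that is independent of the past. Also $\mathbb E[\bar a_{n'}\chi_{n'}^\dagger]=E_{n'}^\dagger$. Hence, for $n'\le n$,

$$
\mathbb E[\bar a_{n'}a_n]=\sum_{x_{n'+1},\dots,x_n}\mathrm{Tr}\big[(U_n\cdots U_{n'+1}E_{n'}Q_{n'+1}\cdots Q_n)^\dagger E_n\big]. \tag{24}
$$

Now define

$$
\tilde v_x(n)=U_N\cdots U_{n+1}\,E_n\,Q_n^\dagger\cdots Q_1^\dagger
$$

and consider $\sum_x\mathrm{Tr}[\tilde v_x^\dagger(n')\tilde v_x(n)]$. The steps after $n$ cancel because $\sum U^\dagger U=1$. The steps up to $n'$ cancel because $\sum Q^\dagger Q=1$. What is left is Eq. (24).

Without truncation, $K_{nk}\Psi_{n-1}=\Psi_nQ_{nk}^\dagger$. Together with step 1 this gives $\tilde v_x(n)=v_x(n)$, which proves the first claim.

For the truncated case, place all the matrices $K_n\cdots K_1\Psi_0$ side by side in a matrix $\Phi_n$, whose Frobenius norm is one. Stack the matrices $Q_1\cdots Q_n$ into an isometry $\mathcal Q_n$. Step 2 gives $\Psi_n=\Phi_n\mathcal Q_n$. Thus $\Psi_n\mathcal Q_n^\dagger$ is an orthogonal projection of $\Phi_n$, and

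$$
\|\Phi_n-\Psi_n\mathcal Q_n^\dagger\|_F^2=1-\mathrm{Tr}[\Psi_n\Psi_n^\dagger]\le\eta.
$$

Multiplication by $c$ and by the later Kraus operators does not increase this distance, when the squares are summed over records. The vectors $\tilde v(n)$ and $v(n)$ are therefore within $\sqrt\eta$ of each other. The triangle inequality gives the first part of Eq. (23).

By induction, $\Psi_n\Psi_n^\dagger\le Z_nZ_n^\dagger\le\rho_n$. Ordered eigenvalues are monotone, so the weight discarded at step $n$ is at most $\theta_r(\rho_n)$. This gives the second part.

Finally, $|\sum_nf_na_n|^2$ is exponentially distributed. The mean of $m$ samples has relative error above $\varepsilon$ with probability at most $2e^{-m\varepsilon^2/4}$, and a union bound finishes the proof.

In the truncated case, one step of a run costs $O(rW_1+(J+1)dr^2)$. Here $W_1$ is the cost of applying $c$, the Kraus operators and their adjoints to a vector. No $d\times d$ density matrix is stored. The quantity $\eta$ is produced by the calculation, and it certifies all frequencies at once.

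#### 2. Multiphoton spectra

To obtain the $M$-photon spectrum for filters $f_1,\dots,f_M$, attach $M-1$ two-level systems in their ground states and replace

$$
K_{nk}\;\to\;\prod_{i<M}\big(1+f_{in}\,c\,\sigma_i^+\big)\,K_{nk}.
$$

Let $R_N$ select the component in which all of them are excited. These are the analyzers of Refs. [3,5] at the level of amplitudes.

Each $\sigma_i^+$ must act exactly once. Therefore $\sum_nf_{Mn}v_x(n)$ is the amplitude of the record $x$ with $M$ time ordered insertions of $c$, weighted by the $M$ filters. Its squared norm, summed over $x$, is the grid form of the $M$-photon spectrum of Ref. [3].

Result 2, without truncation, now gives every setting of the last filter from the same runs. A grid of $F^M$ frequencies at one readout time costs

$$
O\Big(mF^{M-1}\big[N(J+1)(2^Md)^3+(N+F)\log(N+F)\big]\Big). \tag{25}
$$

A scan with sensors takes $F^MN$ propagation steps. For fixed $M$, $d$, $J$ and $\varepsilon$, and $F$ of order $N$, Eq. (25) is within logarithmic factors of the number of output values.

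### C. Monte Carlo wave functions

If the state is too large and too mixed for Sec. III.B, the scan can still be removed, with a weaker error bound. Take a pure initial state $\psi_0$; a mixed one is sampled first. Consider filters with $|f|\le g$ for one probability density $g$. All frequencies in Eq. (4) at a fixed readout time form such a family.

Let $x$ now denote a record of quantum jumps in continuous time, together with a final basis state $j$. Let $V_x(t,s)$ be the product of non-Hermitian propagators and jump operators along this record. Its average reproduces the master equation, $\int dx\,V_xXV_x^\dagger=\Lambda X$, where this integral runs over the jumps only [8]. Define

$$
\alpha_x(t)=\langle j|V_x(T,t)\,c\,V_x(t,0)|\psi_0\rangle,\qquad I_x=\int g|\alpha_x|^2dt.
$$

As in Eq. (22), $S(f)=\int dx\,|\int f\alpha_xdt|^2$, with the sum over $j$ included. The function $\alpha_x$ follows from one forward and one backward propagation, as in the theory of past quantum states [19]. A run has three steps.

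1. Draw a time $s$ from $g$, and follow an ordinary jump trajectory up to $s$.

2. For the normalized state $\psi_s$ record $y=\|c\psi_s\|^2$. Return zero if $y=0$. Otherwise apply $c$, normalize, continue the trajectory to $T$ and sample $j$.

3. Discard $s$, compute $\alpha_x$, and return $\hat S(f)=y\,|\int f\alpha_xdt|^2/I_x$ for every filter.

**Result 3.** *Each $\hat S(f)$ is unbiased and lies in $[0,1]$. The average of $m\ge2(\varepsilon\delta)^{-1}\ln(2N_S/\beta)$ runs satisfies Eq. (13) for $N_S$ filters, with probability at least $1-\beta$.*

The joint density of $(s,x)$, multiplied by $y$, is $g(s)|\alpha_x(s)|^2$. Integration over $s$ gives $I_x$, which cancels the denominator and proves that the estimate is unbiased. The Cauchy–Schwarz inequality gives $|\int f\alpha_x|^2\le I_x$, so $0\le\hat S\le1$ and the variance is at most $S$.

With $\ell=\ln(2N_S/\beta)$, Bernstein's inequality bounds all the errors by

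$$
\sqrt{2S\ell/m}+\frac{2\ell}{3m}\le\varepsilon S+\frac{\ell}{2\varepsilon m}+\frac{2\ell}{3m}\le\varepsilon S+\delta.
$$

This bound is the sampling error only; the propagations and the time integrals are taken as exact.

### D. Comparison between methods

The table gives the cost of $F$ frequencies at one readout time, with logarithmic factors and the dependence on $J$ omitted. For Result 3 the cost refers to integration on $N$ time steps.

| Method | Cost | Error |
|---|---|---|
| QRT on a grid | $N^2W+F$ | deterministic |
| Analyzer or sensor scan [2,3,6] | $FNW$ | deterministic |
| Result 1 | $Nd^3+\varepsilon^{-2}(NW+F)$ | $\varepsilon S+\delta$ |
| Result 2, rank $r$ | $\varepsilon^{-2}[N(rW_1+dr^2)+F]$ | relative, plus Eq. (23) |
| Result 3 | $(\varepsilon\delta)^{-1}(NW_1+F)$ | $\varepsilon S+\delta$ |

For fixed $\varepsilon$ and $F$ of order $N$, Result 1 turns a quadratic cost into a nearly linear one. Since $W\ge d^2$, it improves on the scan once $F$ exceeds both $d$ and $\varepsilon^{-2}$ by logarithmic factors. The gain is asymptotic. For three levels and 128 frequencies, as in Ref. [2], a deterministic scan remains the cheaper way to reach percent accuracy.

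Two simpler ways of sampling all frequencies at once do not give Eq. (13) at this cost.

The first is heterodyne detection. For a filtered mode with photon number $\hat n$, the measured intensity has variance $\mathrm{Var}\,\hat n+\langle\hat n\rangle+1$. Averaging to relative accuracy $\varepsilon$ then takes at least $(\varepsilon\langle\hat n\rangle)^{-2}$ runs, which is large for weak lines.

The second is to probe the correlation matrix with random phases, as in stochastic diagonal estimation [20]. In the frequency basis, the variance at frequency $i$ is $\sum_{j\ne i}|C_{ij}|^2$. For a coherent pulse this equals $S_i\sum_{j\ne i}S_j$. Strong lines then contaminate weak ones, and the relative variance at the weakest frequency is at least $F-1$.

In Eq. (21), by contrast, the fluctuations at each frequency are bounded by the spectrum at that same frequency.

## IV. CONCLUSION

Analyzer atoms remove two-time averages from the calculation of a spectrum, but they require one calculation per frequency. We have removed this scan while still using only one-time quantities. A master equation with additive noise generates a classical signal with the exact correlation function of the source. A logarithmic number of runs, times $\varepsilon^{-2}$, then gives the whole time dependent spectrum to relative accuracy $\varepsilon$, including weak lines and far wings.

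Result 1 includes all discretization errors. The low rank and multiphoton versions are exact or certified on a given time grid, and the wave function version needs more runs for weak lines. We have not shown that the factor $\varepsilon^{-2}$ is necessary.
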